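\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Corollary}{\sc Corollary}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\smallskip}

\begin{document}

\begin{center}
{\LARGE\bf The repetitivity threshold for\\[1mm] uniform patch frequencies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
This paper determines how fast the repetitivity function $M_X(T)$ of a Delone set $X$ in $\RR^n$ may grow while still forcing $X$ to have uniform patch frequencies. Lagarias and Pleasants showed that $M_X(T)=O(T(\log T)^{1/n})$ is enough, and gave a counterexample in which the exponent of $\log T$ is $2/n$. We show that, for any nondecreasing function $K\ge3$, the condition $M_X(T)=O(TK(T))$ forces strict uniform patch frequencies if and only if
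$$\int_1^\infty\frac{\log K(T)}{K(T)^n}\,\frac{dT}{T}=\infty .$$
The partial integrals give the worst possible rate of convergence of the frequencies, up to constants in the exponent. In particular, for linearly repetitive sets with a large constant $K$, the optimal exponent in the error term has order $K^{-n}\log K$. We also weaken the hypothesis of dense repetitivity to $M_X(T)^n=O(N_X(T)\log^*T)$, where $N_X$ is the patch-counting function. As an application, for $n\ge2$ the condition $M_X(T)=O(T(\log T)^q)$ forces $X$ to be bi-Lipschitz equivalent to $\ZZ^n$ if and only if $q\le1/n$.

\section{Introduction}

Two kinds of order are commonly asked of a point set that is to model a quasicrystal. One is topological: every finite configuration should recur with bounded gaps. The other is statistical: every finite configuration should have a definite frequency, so that the set has, among other things, a well-defined diffraction measure. The first kind of order implies the second if the gaps are short enough. The problem addressed here is to say exactly how short they must be.

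We use the terminology of Lagarias and Pleasants \cite{LP}. The closed ball of center $x$ and radius $T$ is $B(x;T)$, and its volume is $\kappa_nT^n$.

\paragraph{Definition 1.1.}
A set $X\subset\RR^n$ is a {\em Delone set} with constants $(r,R)$ if no open ball of radius $r$ contains two of its points and no closed ball of radius $R$ misses it. It is a {\em Meyer set} if $X-X$ is also a Delone set. The {\em $T$-patch} of $X$ at $x\in X$ is $(X-x)\cap B(0;T)$, and $N_X(T)$ is the number of different $T$-patches.

\paragraph{Definition 1.2.}
The {\em repetitivity function} $M_X(T)$ is the least $M$ such that every $T$-patch occurs at some point of every closed ball of radius $M$. The set $X$ is {\em repetitive} if $M_X(T)$ is always finite. It is {\em linearly repetitive} if $M_X(T)=O(T)$, and {\em densely repetitive} if $M_X(T)^n=O(N_X(T))$.

\paragraph{Definition 1.3.}
Let $n_\sP(Q)$ count the points of $X\cap Q$ at which the patch $\sP$ occurs. The set $X$ has {\em uniform patch frequencies} if, for each $\sP$, the ratio $n_\sP(B(x;U))/\kappa_nU^n$ tends to a limit $f(\sP)$ as $U\to\infty$, uniformly in $x\in\RR^n$. They are {\em strict} if every $f(\sP)$ is positive. The {\em discrepancy} of $\sP$ is
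$$E_\sP(U):=\sup_{x,y\in\RR^n}\frac{|n_\sP(B(x;U))-n_\sP(B(y;U))|}{\kappa_nU^n}.$$

For repetitive sets, having uniform patch frequencies is equivalent to unique ergodicity of the associated $\RR^n$-action \cite[Theorem 2.7]{LMS}.

The main theorem of \cite{LP}, Theorem 6.1 there, states that linearly repetitive sets and densely repetitive sets have strict uniform patch frequencies, with $E_\sP(U)=O(U^{-\delta})$ in the linearly repetitive case. Theorem 5.3 of that paper extends the existence of frequencies to sets with $M_X(T)=O(T(\log T)^{1/n})$, and a remark in its \S6 states that a further factor $(\log\log T)^{1/n}$ may be allowed. On the other side, Corollary 6.2 of \cite{LP} gives a set without uniform patch frequencies for which
$$M_X(T)=O\bigl(T(\log T)^{2/n}(\log\log\log T)^{4/n}\bigr).$$
We know of no later narrowing of this gap. We close it by means of the following integral.

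\paragraph{Definition 1.4.}
A {\em gauge} is a nondecreasing function $K:[1,\infty)\to[3,\infty)$. Its {\em repetitivity integral} is
$$\Phi_K(U):=\int_1^U u(T)\,\frac{dT}{T},\qquad\text{where } u(T):=\frac{\log K(T)}{K(T)^n}.$$

Since $u$ is nonincreasing and at most $1$, we have
\begin{equation}\label{concave}
\Phi_K(U)\le\log U\quad\text{and}\quad\Phi_K(U^2)\le2\Phi_K(U).
\end{equation}

In \S2 we estimate how much the oscillation of a locally defined function is reduced by averaging. In \S3 we deduce the main result, Theorem~\ref{main}: if $M_X(T)\le TK(T)$ for large $T$, then
$$E_\sP(U)=O\bigl(e^{-c\Phi_K(U)}\bigr)$$
with $c>0$ depending only on $n$. We also show there that dense repetitivity can be relaxed by an unbounded factor.

In \S4 we construct, for every gauge, a set showing that this estimate is best possible apart from constants depending on $n$. It follows that $M_X(T)=O(TK(T))$ forces uniform patch frequencies if and only if $\Phi_K(\infty)=\infty$. For example, the condition
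\begin{equation}\label{example}
M_X(T)=O\bigl(T(\log T)^{1/n}(\log\log T)^{a}\bigr)
\end{equation}
forces them if and only if $a\le2/n$. For a large constant gauge $K$, the best exponent $\delta$ has order $K^{-n}\log K$. The proof in \cite{LP} gives an exponent of order $K^{-n}/\log K$.

In \S5 we turn to the question of Cortez and Navas \cite{CN} of which repetitivity functions force $X$ to be {\em rectifiable}, that is, bi-Lipschitz equivalent to $\ZZ^n$. Linear repetitivity does so by Aliste-Prieto, Coronel and Gambaudo \cite{ACG}. Inoquio-Renteria and Viera \cite{IV} extended this to $M_X(T)=O(T(\log T)^q)$ with $q<1/n$. Bhat and Dymond \cite{BD} gave counterexamples for every $q>2/n$, and drew attention to the open case $q=1/n$. We settle all the remaining values of $q$.

We close with a word on related work and on methods. Unique ergodicity of linearly recurrent subshifts was proved by Durand \cite{Dur}, and Boshernitzan \cite{Bos} gave a criterion in terms of the measures of cylinder sets. The theorem of \cite{LP} has been reproved by means of towers \cite{AC}, and carried over to almost repetitive sets \cite{FR} and to non-abelian groups \cite{BHP}. Lenz \cite{Lenz} showed that aperiodic linearly repetitive sets are densely repetitive.

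Three ideas used below come from \cite{LP}: shrinking the gap between upper and lower densities one range of scales at a time, dividing the patches into two classes and using the larger one, and building examples from nested two-colored blocks and their reversals. The method of encoding a density in \S5 is due to Burago and Kleiner \cite{BK}, and was adapted to repetitive sets in \cite{CN,BD}. The new ingredients are Lemma~\ref{key}, which compares the numbers of essentially different patches at different scales, and the hierarchy of blocks in \S4.

\section{Local functions on repetitive sets}

In this section $X$ is a repetitive Delone set in $\RR^n$ and $D:=2^n$. Cubes are translates of $[0,l)^n$. A {\em $j$-cube}, or cube of {\em level} $j$, has side $2^j$ and so volume $D^j$. We write $aQ$ for the cube concentric with $Q$ and $a$ times as wide.

\paragraph{Definition 2.1.}
A translate $Q+v$ of a bounded set $Q$ is a {\em copy} of $Q$ if $X\cap(Q+v)=(X\cap Q)+v$. A bounded Borel function $g:\RR^n\to\RR$ is {\em $\rho$-local} if $g(x+v)=g(x)$ whenever $x+v+[-\rho,\rho]^n$ is a copy of $x+[-\rho,\rho]^n$.

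\paragraph{Definition 2.2.}
The level $j$ is {\em $m$-repetitive} if every $(j+m)$-cube contains a copy of every $j$-cube. The {\em covering number} $L_j$ is the least size of a family of $(j+1)$-cubes such that every $j$-cube has a copy inside some member of the family.
\medskip

Each $j$-cube lies in one of the cubes
\begin{equation}\label{grid}
y+[0,2^{j+1})^n,\qquad y\in2^j\ZZ^n,
\end{equation}
and each point lies in exactly $D$ of these. For the $j$-cubes inside $[0,2^{j+m})^n$, only $D^m$ values of $y$ are needed. Hence
\begin{equation}\label{Lbound}
1\le L_j\le D^m\quad\text{if $j$ is $m$-repetitive.}
\end{equation}

Fix a $\rho_0$-local function $g_0$. Write $\osc g:=\sup g-\inf g$, and put
$$\Delta(\rho):=\inf_\pi\ \osc(g_0*\pi),$$
where $\pi$ runs over the probability measures supported in $[-\rho,\rho]^n$. The function $\Delta$ is nonincreasing.

\begin{Lemma}\label{smooth}
Let $\rho\ge\rho_0$, and let $\Omega\subseteq[-\rho',\rho']^n$ be a ball or a cube. Suppose that, for every $2\rho$-local function $g$ with values in $[0,1]$, the means of $g$ over any two translates of $\Omega$ differ by at most $1-\eta$. Then
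$\Delta(\rho+\rho')\le e^{-\eta}\Delta(\rho)$.
\end{Lemma}

\paragraph{Proof.}
Let $\pi$ be supported in $[-\rho,\rho]^n$, and let $\pi'$ be normalized Lebesgue measure on $-\Omega$. The function $g_0*\pi$ is $2\rho$-local. Rescaling its range to $[0,1]$, unless it is constant, gives
$\osc(g_0*\pi*\pi')\le(1-\eta)\osc(g_0*\pi)$.
Now take the infimum over $\pi$.\eop

If $j$ is $m$-repetitive, a single cube on which $g$ is large, or small, recurs in every $(j+m)$-cube. This gives $\eta$ of order $D^{-m}$. The next lemma uses many levels at once and gains the square of their number.

\begin{Lemma}\label{key}
Let $m\ge1$ and $t$ be integers, and let $J$ be a nonempty set of integers in $[t-m-3,\,t-3]$. Suppose that $t$ and all members of $J$ are $m$-repetitive. Let $g:\RR^n\to[0,1]$ be $\rho$-local, where $\rho\le2^{j-2}$ for all $j\in J$. Then the means of $g$ over any two $(t+m)$-cubes differ by at most
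$$1-c_1\frac{|J|^2}{D^m}\cdot\frac{\min_{j\in J}L_j}{L_t},\qquad c_1:=\frac1{64\cdot640^n}.$$
\end{Lemma}

\paragraph{Proof.}
For $j\in J$, call a $j$-cube $Q$ {\em heavy} if the mean of $g$ over $\frac12Q$ is at least $\frac12$, and {\em light} otherwise. Since $\rho\le2^{j-2}$, copies of heavy cubes are heavy and copies of light cubes are light. Define $L_j^+$ and $L_j^-$ in the same way as $L_j$, but requiring copies only of the heavy and only of the light $j$-cubes, respectively. Then $L_j\le L_j^++L_j^-$.

Let $Q_0$ be a $(t+m)$-cube on which $g$ has mean $a$. We shall find a set $J^+\subseteq J$ with
\begin{equation}\label{claim}
|J^+|\ge\tfrac34|J|\quad\text{and}\quad
\sum_{j\in J^+}L_j^+\le32\cdot640^n\,\frac{D^mL_t}{|J|}\,a .
\end{equation}

The first stage is to sort the parts of $Q_0$ into few types. Put $\sigma:=2^{t-3}$ and partition $\frac12Q_0$ into cubes of side $\sigma$, called {\em cells}. Take a family of $L_t$ cubes of level $t+1$ as in Definition 2.2. Divide each of them into $16^n$ cubes $z+[0,\sigma)^n$, and call the corners $z$ {\em types}. There are at most $16^nL_t$ types.

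For each cell $A$, choose $v_A$ so that $8A+v_A$ is a copy of the $t$-cube $8A$ inside a member of the family. Assign to $A$ a type $z$ such that the lowest corner of $A+v_A$ lies in $z+[0,\sigma)^n$. With $F_z:=z+[-\sigma,3\sigma)^n$ we then have
\begin{equation}\label{frame}
3A+v_A\subseteq F_z\subseteq5A+v_A .
\end{equation}
Let $\nu_z$ be the number of cells of type $z$, and let $w_z:=\int_{F_z}g$. We discard the types with $\nu_z=0$. Since $\rho\le\sigma/4$, we have $g(x+v_A)=g(x)$ on $5A$, so $w_z\le\int_{5A}g$ for each cell $A$ of type $z$. The cubes $5A$ lie in $Q_0$ and cover no point more than $5^n$ times. Therefore
\begin{equation}\label{mass}
\sum_z\nu_zw_z\le5^nD^{t+m}a .
\end{equation}

The second stage is to avoid the infrequent types. For $j\in J$, partition $\frac12Q_0$ into $q_j:=D^{t-1-j}$ cubes of level $j+m$. Each of these is a union of cells, because $j+m\ge t-3$. Put
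$$\lambda:=\frac{8\cdot16^nL_t}{|J|},$$
and call the type $z$ {\em rare at level $j$} if $\lambda\nu_z<q_j$. For fixed $z$, the numbers $\nu_z/q_j$ at the levels where $z$ is rare belong to a geometric progression of ratio $D$, and are less than $1/\lambda$. Their sum is therefore less than $2/\lambda$, and
$$\sum_{j\in J}\ \frac1{q_j}\sum_{z\text{ rare at level }j}\nu_z\ \le\ \frac{2\cdot16^nL_t}{\lambda}=\frac{|J|}4 .$$
Let $J^+$ be the set of $j\in J$ for which fewer than $q_j$ cells have a type that is rare at level $j$. Then $|J^+|\ge\frac34|J|$. For each $j\in J^+$, at least one of the $q_j$ cubes of level $j+m$ contains no such cell. Call it $Z_j$.

The third stage is to cover the heavy cubes. Let $j\in J^+$. Every heavy $j$-cube has a copy $Q$ in $Z_j$. This copy meets a cell $A\subseteq Z_j$, and $Q\subseteq3A$ because $2^j\le\sigma$. By (\ref{frame}), the further copy $Q+v_A$ lies in $F_z$, where the type $z$ of $A$ satisfies $q_j\le\lambda\nu_z$.

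If one of the cubes (\ref{grid}) contains a heavy $j$-cube lying in $F_z$, then the integral of $g$ over its intersection with $F_z$ is at least $\frac12D^{j-1}$. So the number of such cubes (\ref{grid}) is at most $2D^{2-j}w_z=2D^{3-t}q_jw_z$. Hence
$$L_j^+\le2D^{3-t}\sum_{z:\ q_j\le\lambda\nu_z}q_jw_z\qquad(j\in J^+).$$
For fixed $z$, the numbers $q_j$ not exceeding $\lambda\nu_z$ have sum at most $2\lambda\nu_z$. With (\ref{mass}) this gives
$$\sum_{j\in J^+}L_j^+\le4D^{3-t}\lambda\sum_z\nu_zw_z\le4\cdot40^n\lambda D^ma,$$
which is (\ref{claim}).

Now let $g$ have mean $a'$ on another $(t+m)$-cube. The same argument, applied to that cube, the function $1-g$ and the light cubes, gives a set $J^-$ satisfying (\ref{claim}) with $L_j^-$ and $1-a'$ in place of $L_j^+$ and $a$. As $|J^+\cap J^-|\ge\frac12|J|$, adding the two estimates yields
$$\frac{|J|}2\min_{j\in J}L_j\le32\cdot640^n\,\frac{D^mL_t}{|J|}\,\bigl(1-(a'-a)\bigr).$$
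This is the required bound for $a'-a$.\eop

The ratio of covering numbers in Lemma~\ref{key} may be small. By (\ref{Lbound}), however, it cannot be small many times in succession.

\begin{Lemma}\label{block}
Let $m\ge6$ be a multiple of $3$, and let $s$ be an integer with $2^s\ge\rho_0$. If the levels $s,s+1,\dots,s+m^2$ are all $m$-repetitive, then
$$\Delta(2^{s+m^2})\le\exp(-c_2m^3D^{-m})\,\Delta(2^s),\qquad c_2:=\frac{c_1}{36D}.$$
\end{Lemma}

\paragraph{Proof.}
Put $\ell:=m/3$ and $s_k:=s+2k\ell$, and note that $s_{m+3}\le s+m^2$. For $0\le k\le m$ let
$$J_k:=\{s_k+3,\dots,s_k+\ell+2\},$$
and let $\lambda_k$ be the least value of $L_j$ on $J_k$, attained at $j=t_k$.

Let $1\le k\le m$. For $j\in J_{k-1}$ we have $3\le\ell+1\le t_k-j\le m-1$. So Lemma~\ref{key}, with $t=t_k$ and $J=J_{k-1}$, applies to all $2^{s_{k-1}+1}$-local functions with values in $[0,1]$. Also
$2^{s_{k-1}}+2^{t_k+m-1}\le2^{t_k+m}\le2^{s_{k+3}}$.
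Lemma~\ref{smooth} now gives
\begin{equation}\label{step}
\Delta(2^{s_{k+3}})\le\exp\Bigl(-c_1\ell^2D^{-m}\frac{\lambda_{k-1}}{\lambda_k}\Bigr)\Delta(2^{s_{k-1}}).
\end{equation}
By the inequality of the arithmetic and geometric means and (\ref{Lbound}),
$$\sum_{k=1}^m\frac{\lambda_{k-1}}{\lambda_k}\ge m\Bigl(\frac{\lambda_0}{\lambda_m}\Bigr)^{1/m}\ge\frac mD .$$
Some residue class of $k$ modulo $4$ contributes at least $m/4D$ to this sum. Apply (\ref{step}) successively for the $k$ in that class, and use the monotonicity of $\Delta$.\eop

\section{Repetitive sets and uniform patch frequencies}

We first relate the discrepancy of a $T$-patch $\sP$ to its frequency and to the function $\Delta$.

Let $I(U)$ be the smallest closed interval containing all the ratios $n_\sP(B(x;U))/\kappa_nU^n$. Its length is $E_\sP(U)$. Let $Q$ be a ball or cube of diameter $W\ge U\ge1$, and average these ratios over $x\in Q$. Only $O(UW^{n-1})$ points of $X$ lie within distance $U$ of the boundary of $Q$, so
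\begin{equation}\label{average}
\operatorname{dist}\Bigl(\frac{n_\sP(Q)}{\vol Q},\,I(U)\Bigr)=O(U/W).
\end{equation}
Thus the uniform frequency $f(\sP)$ exists if and only if $E_\sP(U)\to0$. In that case $f(\sP)$ lies in every $I(U)$, so $E_\sP(U)$ bounds the error in Definition 1.3. If $X$ is repetitive then $f(\sP)>0$, since $\sP$ occurs in every ball of radius $M_X(T)$.

Now take $g_0$ to be the indicator function of the union of the open balls of radius $r$ about the occurrences of $\sP$. These balls are disjoint, and $g_0$ is $\rho_0$-local with $\rho_0=T+r$. Let $\rho_0\le\rho\le U$, and let $\pi$ be a probability measure supported in $[-\rho,\rho]^n$. The integral of $g_0*\pi$ over $B(x;U)$ is $\kappa_nr^nn_\sP(B(x;U))+O(\rho U^{n-1})$. Hence
\begin{equation}\label{EDelta}
E_\sP(U)=O\bigl(\Delta(\rho)+\rho/U\bigr).
\end{equation}

We come to the main result.

\begin{Theorem}\label{main}
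There is a constant $c>0$, depending only on $n$, with the following property. Let $K$ be a gauge, and let $X$ be a Delone set in $\RR^n$ with $M_X(T)\le TK(T)$ for all large $T$. Then every patch $\sP$ of $X$ satisfies
$$E_\sP(U)=O\bigl(e^{-c\Phi_K(U)}\bigr),$$
where the $O$-constant may depend on $X$, $K$ and $\sP$. In particular, $X$ has strict uniform patch frequencies if $\Phi_K(\infty)=\infty$.
\end{Theorem}

\paragraph{Proof.}
Put $T_j:=\sqrt n\,2^j$, and let $m(j)$ be the least multiple of $3$ with $2^{m(j)}\ge4\sqrt n\,K(T_j)$. Then $m(j)$ is nondecreasing, $m(j)\ge6$, and $2^{m(j)}<32\sqrt n\,K(T_j)$. Consequently
\begin{equation}\label{mu}
m(j)D^{-m(j)}\ge(32\sqrt n)^{-n}u(T_j).
\end{equation}
For large $j$, each $j$-cube lies in a ball $B(x;T_j)$ with $x\in X$. Every ball of radius $M_X(T_j)+T_j<2T_jK(T_j)$ contains a copy of this ball, and hence so does every $(j+m(j))$-cube. So there is an $s_0\ge0$, with $2^{s_0}\ge\rho_0$, such that each level $j\ge s_0$ is $m(j)$-repetitive.

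Let $S>s_0$ be an integer. The levels $j\in[s_0,S)$ with a given value $m(j)=m$ form a run of consecutive integers, say $N_m$ in number. Within this run, Lemma~\ref{block} can be applied at least $N_m/m^2-1$ times in succession. Since $\sum_mm^3D^{-m}$ converges, we obtain
$$\Delta(2^S)\le\Delta(2^{s_0})\exp\Bigl(-c_2\sum_m(N_mm-m^3)D^{-m}\Bigr)
=O\Bigl(\exp\Bigl(-c_2\sum_{s_0\le j<S}m(j)D^{-m(j)}\Bigr)\Bigr).$$
As $u$ is nonincreasing, $\sum_{s_0\le j<S}u(T_j)\ge\Phi_K(2^S)-O(1)$. So (\ref{mu}) gives
$$\Delta(2^S)=O\bigl(e^{-c_3\Phi_K(2^S)}\bigr),\qquad c_3:=c_2(32\sqrt n)^{-n}<1.$$
Finally, apply (\ref{EDelta}) with $\rho=2^S$, where $\sqrt U\le2^S<2\sqrt U$. By (\ref{concave}), both terms are $O(e^{-c\Phi_K(U)})$ with $c=c_3/2$.\eop

The next theorem extends the densely repetitive case of \cite[Theorem 6.1]{LP}. It is a cumulative form of the median argument used for \cite[Theorem 5.2]{LP}.

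\begin{Theorem}\label{dense}
Let $X$ be a repetitive Delone set in $\RR^n$. Suppose that there are radii $T_k>0$ with $T_{k+1}\ge\max(2T_k,M_X(T_k))$ and
$$\sum_k\frac{N_X(T_k)}{M_X(T_k)^n}=\infty .$$
Then $X$ has strict uniform patch frequencies.
\end{Theorem}

\paragraph{Proof.}
Write $N_k=N_X(T_k)$, $M_k=M_X(T_k)$ and $\rho_k=T_k/(4\sqrt n)$ for $k\ge1$, and note that $M_k\ge r$. Let $k$ be large, and let $g$ be $2\rho_k$-local with values in $[0,1]$. The mean of $g$ over $B(x;r)$, for $x\in X$, is determined by the $T_k$-patch at $x$. After replacing $g$ by $1-g$ if necessary, this mean is at least $\frac12$ for at least $N_k/2$ of the patches.

Every ball of radius $2M_k$ contains non-overlapping balls of radius $r$ centered at occurrences of all these patches. The mean of $g$ over it therefore lies in $[\eta_k,1]$, where $\eta_k:=\frac14N_k(r/2M_k)^n$. Choose an integer $d$ with $2^{d-1}\ge12\sqrt n$, so that $\rho_k+2M_k\le3T_{k+1}\le\rho_{k+d}$. Lemma~\ref{smooth} gives
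$$\Delta(\rho_{k+d})\le e^{-\eta_k}\Delta(\rho_k).$$
The series $\sum\eta_k$ diverges along some residue class modulo $d$. Hence $\Delta(\rho)\to0$, and $E_\sP(U)\to0$ by (\ref{EDelta}).\eop

Let $\log^*T$ be the number of times that the logarithm must be applied to $T$ to reach a value at most $1$.

\begin{Corollary}\label{logstar}
A repetitive Delone set with $M_X(T)^n=O(N_X(T)\log^*T)$ has strict uniform patch frequencies. If $N_X(T)$ grows at most polynomially, then $M_X(T)^n=O(N_X(T)\log\log T)$ is enough.
\end{Corollary}

\paragraph{Proof.}
A repetitive set has finitely many patches of each radius, and any such Delone set satisfies $\log N_X(T)=O(T^n)$; see \cite{Lag} and \cite[\S1]{LP}. So we may take $T_1$ large and $T_{k+1}=\exp\exp T_k$, which gives $\log^*T_k=O(k)$. If $N_X(T)=O(T^a)$ with $a\ge0$, take instead $T_{k+1}=T_k^{a+2}$, which gives $\log\log T_k=O(k)$. In both cases the series in Theorem~\ref{dense} dominates a positive multiple of the harmonic series.\eop

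\section{Repetitive sets with large discrepancy}

In this section we show that Theorem~\ref{main} cannot be improved for any gauge. We construct a coloring of $\ZZ^n$ by $+1$ (white) and $-1$ (black), and then convert it to a Delone set.

Let $b\ge16$ be a multiple of $4$, sufficiently large in terms of $n$, and put $\beta:=b^n$. Let $\mu_0=1,\mu_1,\mu_2,\dots$ be integers with
\begin{equation}\label{mucond}
\mu_{j-1}\le\mu_j\le\mu_{j-1}+1\quad\text{and}\quad\mu_j\le1+j/4 .
\end{equation}
Put $\iota(j):=\max(0,j-\mu_j)$. This function tends to infinity by steps of $0$ or $1$. Let $h_k$ be the least integer with $\beta^{h_k}\ge4(\mu_k+1)$. Then $h_k$ is nondecreasing, and
\begin{equation}\label{hk}
1\le h_k\le\mu_k,\qquad\beta^{h_k}\le8\beta\mu_k .
\end{equation}

A {\em block of level $j$} is now a colored cube in $\ZZ^n$ of side $b^j$, considered up to translation. Its {\em charge} is the sum of its colors, and $-B$ is the block $B$ with colors reversed. For $j\ge1$, a block of level $j$ consists of $\beta$ blocks of level $j-1$, in positions indexed by $\{1,\dots,b\}^n$. A position is {\em outer} if it has a coordinate equal to $1$ or $b$, and {\em inner} otherwise. Fix an inner position $p$.

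\paragraph{Definition 4.1.}
We define blocks $S_{j,i}$ of level $j$, for $\iota(j)\le i\le j$, and blocks $Y_k$ of level $k+h_k$. The blocks $\pm S_{j,i}$ are called {\em standard}, and the $\pm Y_k$ are called {\em arrays}. We abbreviate
$$P_j:=S_{j,\iota(j)}\quad\text{and}\quad G_j:=S_{j,j}.$$
The block $S_{0,0}$ is one white point, and the others are defined recursively.
\begin{enumerate}
\item[(i)] For $i<j$, the block $S_{j,i}$ has $S_{j-1,i}$ in position $p$ and $P_{j-1}$ in all other positions.

\item[(ii)] The array $Y_k$ is made of $\beta^{h_k}$ standard blocks of level $k$, in positions indexed by $\{1,\dots,b^{h_k}\}^n$. Every position with odd first coordinate holds $G_k$. The $\beta^{h_k}/4$ positions whose first coordinate is even and greater than $b^{h_k}/2$ are filled so that each of the at most $\mu_k+1$ blocks $S_{k,i}$ appears. The remaining positions are {\em free}: each holds $P_k$ or $-P_k$, with any choice of signs.

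\item[(iii)] For $j\ge1$, the block $G_j$ has $P_{j-1}$ in every outer position. Its inner positions hold
\begin{itemize}
\item $G_{j-1}$ and $-G_{j-1}$;
\item $Y_k$ and $-Y_k$, if there is a $k$ (necessarily unique) with $k+h_k=j-1$;
\item each of the $2^{2^n}$ arrangements of blocks $\pm P_{j-1}$ in a $2\times\dots\times2$ cube;
\item further blocks $\pm P_{j-1}$, with signs chosen to give $G_j$ charge $0$.
\end{itemize}
\end{enumerate}

Step (iii) is possible for large $b$. The first three items have total charge $0$ and occupy a bounded, even number of positions. The $O(b^{n-1})$ outer blocks can be cancelled by as many inner copies of $-P_{j-1}$. An even number of positions then remains, to be shared equally between $P_{j-1}$ and $-P_{j-1}$.

By induction, $S_{j,i}$ contains $G_i$, and each of $\pm G_j$ contains both $G_l$ and $-G_l$ for every $l<j$. Identify $P_{j-1}$ with its occurrence in $P_j$ at a fixed inner position other than $p$. The nested blocks $P_j$ then exhaust $\ZZ^n$. They define a coloring, together with nested partitions of $\ZZ^n$ into {\em grid cubes} of each level. Every standard block and every array occurs in this coloring. A {\em window} is any cube of lattice points, with its colors.

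\begin{Lemma}\label{windows}
If $k\ge1$ and $\iota(j)\ge k+h_k+2$, then every window of side at most $b^{k-1}$ in the coloring occurs in every grid cube of level $j$.
\end{Lemma}

\paragraph{Proof.}
Start from a large block $P_l$. Repeatedly split standard blocks of level greater than $k$, and arrays $\pm Y_i$ with $i\ge k$, into their constituents. This partitions $P_l$ into standard blocks of level $k$ and {\em exceptional} arrays $\pm Y_i$ with $i<k\le i+h_i$. Each exceptional array occupies an inner position of a block $\pm G_{i+h_i+1}$.

Let $W$ be a window of side at most $b^{k-1}$ in $P_l$. There are three cases.

If $W$ meets an exceptional array $\pm Y_i$, then it lies in the surrounding block $\pm G_{i+h_i+1}$, whose outer layer has thickness at least $b^k$. Here $i+h_i+1\le k+h_k$.

If $W$ lies in one standard block of level $k$, then it occurs in $Y_k$ or $-Y_k$, and so in $G_{k+h_k+1}$.

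Otherwise $W$ meets only standard blocks of level $k$, and crosses a hyperplane separating two of them. Every grid cube of level $k-1$ met by $W$ adjoins this hyperplane. It therefore occupies an outer position of a standard block, and holds $\pm P_{k-1}$. These grid cubes fit in a $2\times\dots\times2$ arrangement, so $W$ occurs in $G_k$.

In all three cases, $W$ occurs in both $G_{\iota(j)}$ and $-G_{\iota(j)}$. It remains to see that each grid cube of level $j$ contains one of these two blocks. Use the partition above with $j$ in place of $k$. If the grid cube is a standard block $\pm S_{j,i}$, it contains $\pm G_i$ with $i\ge\iota(j)$. If not, it is part of an array $\pm Y_i$ with $i<j\le i+h_i$, and it contains $\pm G_i$ by Definition 4.1(ii). Then $i\ge j-h_i\ge j-\mu_j$, so again $i\ge\iota(j)$.\eop

Let $\theta_j$ be the mean color of $P_j$, so that $\theta_0=1$.

\begin{Lemma}\label{charge}
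The numbers $\theta_j$ are positive and do not depend on the signs in the free positions. For $j\ge1$ they satisfy
\begin{equation}\label{theta}
(1-2\beta^{-\mu_j})\,\theta_{j-1}\le\theta_j\le\theta_{j-1}.
\end{equation}
\end{Lemma}

\paragraph{Proof.}
Independence of the signs follows from Definition 4.1(i), since $G_i$ has charge $0$ for all $i\ge1$. We prove (\ref{theta}), and with it positivity, by induction on $j$.

If $\iota(j)=\iota(j-1)$, then $P_j$ consists of $\beta$ copies of $P_{j-1}$, and $\theta_j=\theta_{j-1}$. Otherwise put $i:=\iota(j)=j-\mu_j\ge1$. Then $P_j$ arises from $\beta$ copies of $P_{j-1}=S_{j-1,i-1}$ by replacing a single sub-block $S_{i,i-1}$ with $G_i$. The block removed consists of $G_{i-1}$ and $\beta-1$ copies of $P_{i-1}$, so its charge lies between $0$ and $\beta^i\theta_{i-1}$. The block inserted has charge $0$. Hence
$$\theta_{j-1}-\beta^{-\mu_j}\theta_{i-1}\le\theta_j\le\theta_{j-1}.$$
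By (\ref{mucond}) we have $\mu_{j-d}\ge\max(1,\mu_j-d)$ for $1\le d\le\mu_j$. The induction hypothesis therefore gives
$$\frac{\theta_{j-1}}{\theta_{i-1}}\ge1-2\sum_{l=i}^{j-1}\beta^{-\mu_l}\ge1-2\Bigl(\frac1\beta+\frac1{\beta-1}\Bigr)\ge\frac12,$$
and (\ref{theta}) follows.\eop

\begin{Theorem}\label{sharp}
There is a constant $C$, depending only on $n$, with the following property. For every gauge $K$ there is a Meyer set $X$ in $\RR^n$ such that, for some patch $\sP$, some $c'>0$, and all large $T$ and $U$,
$$M_X(T)\le CTK(T)\quad\text{and}\quad E_\sP(U)\ge c'e^{-20\Phi_K(U)} .$$
\end{Theorem}

\paragraph{Proof.}
Let $\gamma_j$ be the largest integer $\gamma\ge1$ with $\gamma\beta^\gamma\le\beta K(b^{j/4})^n$. Put $\mu_0:=1$ and
$$\mu_j:=\min\bigl(\mu_{j-1}+1,\ \gamma_j,\ 1+\lfloor j/4\rfloor\bigr).$$
Since $\gamma_j$ is nondecreasing, (\ref{mucond}) holds. Form the coloring above, and with $e:=(\frac13,0,\dots,0)$ let
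$$X:=\ZZ^n\cup\{z+e:\ z\text{ is black}\}.$$
This is a Meyer set, because $\ZZ^n\subseteq X\subseteq\frac13\ZZ^n$. The patch $\sP:=\{0,e\}$ of radius $\frac13$ occurs exactly at the black lattice points.

We first bound $M_X(T)$ for large $T$. Each $T$-patch is determined by a window of side at most $3T$. Let $k$ be least with $b^{k-1}\ge3T$, and put
$$j:=k+h_k+2+\mu_{2k}.$$
For large $k$, (\ref{mucond}) and (\ref{hk}) give $j\le2k$, so that $\iota(j)\ge j-\mu_{2k}=k+h_k+2$. By Lemma~\ref{windows}, every $T$-patch occurs in every grid cube of level $j$. Using (\ref{hk}) and $\mu_k\le\mu_{2k}\le\gamma_{2k}$, we get
$$M_X(T)\le\sqrt n\,b^j\le\sqrt n\,b^{k+2}\bigl(8\beta\mu_{2k}\beta^{\mu_{2k}}\bigr)^{1/n}\le CTK(b^{k/2})\le CTK(T).$$

Next we bound $\theta_j$ from below. Write $K_l=K(b^{l/4})$. The definition of $\gamma_l$ gives $\gamma_l\le1+\log K_l$ and $(\gamma_l+1)\beta^{\gamma_l}>K_l^n$. Hence $\beta^{-\gamma_l}\le3u(b^{l/4})$. The indices $l$ at which $\mu_l$ equals $\mu_{l-1}+1$ or $1+\lfloor l/4\rfloor$ contribute a bounded amount to $\sum\beta^{-\mu_l}$. Therefore
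\begin{equation}\label{summu}
\sum_{l=1}^j\beta^{-\mu_l}\le3\sum_{l=1}^ju(b^{l/4})+O(1)\le5\Phi_K(b^{j/4})+O(1),
\end{equation}
since $u$ is nonincreasing and $12/\log b<5$. Lemma~\ref{charge} and the inequality $1-x\ge e^{-2x}$, valid for $0\le x\le\frac12$, now give
\begin{equation}\label{thetalow}
\theta_j\ge2c'e^{-20\Phi_K(b^{j/4})}
\end{equation}
for some $c'>0$. The same lemma gives $\theta_j\ge2^{-j}$.

Given a large $U$, choose $j$ with $b^{j-1}<U^2\le b^j$. Both $P_j$ and $-P_j$ occur in the coloring, and their proportions of black points differ by $\theta_j$. By (\ref{average}),
$$E_\sP(U)\ge\theta_j-O(U/b^j)\ge\theta_j-O(4^{-j})\ge\tfrac12\theta_j .$$
As $b^{j/4}\le U$, the result follows from (\ref{thetalow}).\eop

\begin{Corollary}\label{test}
For a gauge $K$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every Delone set in $\RR^n$ with $M_X(T)=O(TK(T))$ has strict uniform patch frequencies.
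\item[(ii)] $\Phi_K(\infty)=\infty$.
\end{enumerate}
\end{Corollary}

\paragraph{Proof.}
For $a\ge1$ we have $\Phi_{aK}\ge a^{-n}\Phi_K$, so (ii) implies (i) by Theorem~\ref{main}. If (ii) fails, then the discrepancy in Theorem~\ref{sharp} does not tend to $0$.\eop

\begin{Corollary}
For a constant $K$, let $\delta_n(K)$ be the supremum of the numbers $\delta$ such that $E_\sP(U)=O(U^{-\delta})$ for every patch of every Delone set in $\RR^n$ with $M_X(T)\le KT$ for large $T$. Then, for all large $K$, the ratio of $\delta_n(K)$ to $K^{-n}\log K$ lies between two positive constants depending only on $n$.
\end{Corollary}

\paragraph{Proof.}
For a constant gauge, $\Phi_K(U)=K^{-n}\log K\,\log U$. Apply Theorem~\ref{main} to $K$ and Theorem~\ref{sharp} to $K/C$.\eop

\paragraph{Remarks.}
1. For the gauge in (\ref{example}), $u(T)$ has order $(\log T)^{-1}(\log\log T)^{1-na}$. So the integral diverges exactly when $a\le2/n$.

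2. The factor $\log K$ in $\Phi_K$ can be seen in the construction. There are about $\mu_k$ standard blocks of level $k$, one for each size of the largest insertion $G_i$, and $\mu_k$ has order $\log K$. Each block of one predominant color must have room for all the blocks of the other. Lemmas~\ref{key} and~\ref{block} show that no other arrangement avoids this cost.

\section{Repetitive sets and rectifiability}

Let $n\ge2$. We use two known results.

The first is a criterion due to Burago and Kleiner \cite{BK2} for $n=2$, and to Aliste-Prieto, Coronel and Gambaudo \cite[Theorem 3.1]{ACG} in general. Given a Delone set $X$ and $f>0$, let $e_j$ be the supremum of
$$\max\Bigl(\frac{f\vol Q}{|X\cap Q|},\ \frac{|X\cap Q|}{f\vol Q}\Bigr)$$
over closed cubes $Q$ of side $2^j$ with vertices in $\ZZ^n$. If $\prod_{j\ge1}e_j$ converges for some $f$, then $X$ is rectifiable.

The second is due to Burago and Kleiner \cite[Theorem 1.2 and Lemma 2.1]{BK}; see \cite[\S1]{BD} for this formulation and for general $n$. A measurable function $\varphi:[0,1]^n\to(0,\infty)$ is {\em non-realizable} if no bi-Lipschitz map $[0,1]^n\to\RR^n$ has Jacobian $\varphi$ almost everywhere. For each $\epsilon>0$ there is such a function with values in $[1,1+\epsilon]$. A Delone set $X$ {\em encodes} $\varphi$ if there are cubes $Q_k$, with sides tending to infinity, such that the counting measures of $X\cap Q_k$, divided by $\vol Q_k$ and rescaled to $[0,1]^n$, converge weakly to $\varphi\,dx$. A Delone set that encodes a non-realizable function is not rectifiable.

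\begin{Theorem}\label{rect}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Every Delone set in $\RR^n$ with $M_X(T)=o\bigl(T(\log T\,\log\log T)^{1/n}\bigr)$ is rectifiable.
\item[(ii)] If $K$ is a gauge with $\Phi_K(\infty)<\infty$, then there is a non-rectifiable Meyer set in $\RR^n$ with $M_X(T)=O(TK(T))$.
\end{enumerate}
In particular, $M_X(T)=O(T(\log T)^q)$ forces rectifiability if and only if $q\le1/n$.
\end{Theorem}

\paragraph{Proof.}
(i) After a dilation we may assume that $X$ meets every unit cube, so that all the $e_j$ are finite. For any $\epsilon>0$, Theorem~\ref{main} applies with a gauge satisfying $K(T)^n=\epsilon\log T\log\log T$ for large $T$. For this gauge, $\Phi_K(U)\sim(n\epsilon)^{-1}\log\log U$. Taking $\epsilon$ small enough gives $E_\sP(U)=O((\log U)^{-2})$.

Apply this to the patch $\sP=\{0\}$ of radius $r$, which occurs at every point of $X$. By (\ref{average}) with $U=2^{j/2}$, every cube $Q$ of side $2^j$ has
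$$|X\cap Q|/\vol Q=f(\sP)+O(j^{-2}).$$
So $e_j=1+O(j^{-2})$ for $f=f(\sP)$, and the product converges.

(ii) We use the set $X$ of Theorem~\ref{sharp}, in which the signs in the free positions are still at our disposal. By (\ref{summu}), $\mu_k$ and hence $h_k$ tend to infinity. By (\ref{thetalow}), $\theta_k$ decreases to a limit $\theta>0$ that does not depend on those signs. Constant multiples of non-realizable functions are non-realizable. So there is a non-realizable $\varphi$ with $|\varphi-\frac32|\le\theta/4$. Put
$$\xi:=\frac4\theta\Bigl(\frac32-\varphi\Bigr),$$
which takes values in $[-1,1]$.

Let $Q_k$ be the cube formed by the positions $\{1,\dots,b^{h_k}/2\}^n$ in an occurrence of $Y_k$. For large $k$, divide it into subcubes of $b^{\lfloor h_k/2\rfloor}$ positions on a side. In each subcube, half of the positions hold $G_k$ and half are free. Both the number of subcubes and the number of positions in each tend to infinity. We can therefore choose the signs so that, uniformly over the subcubes, their mean on a subcube is within $o(1)$ of the mean of $\xi$ on the corresponding part of $[0,1]^n$.

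A block with mean color $x$ carries $\frac32-\frac x2$ points of $X$ per unit volume. A subcube with mean sign $y$ has mean color $y\theta_k/2$, and so has density $\frac32-y\theta_k/4$. This is within $o(1)$ of the corresponding mean of $\varphi$. Thus $X$ encodes $\varphi$ and is not rectifiable.\eop

We finish with two questions that these results leave open.

\paragraph{Problem 5.1.}
Is Corollary~\ref{logstar} sharp? Specifically, is there a repetitive Delone set without uniform patch frequencies for which $M_X(T)^n=O(N_X(T)(\log^*T)^a)$ for some $a>1$?

\paragraph{Problem 5.2.}
For $n\ge2$, decide whether (\ref{example}) forces rectifiability when $1/n\le a\le2/n$. By Theorem~\ref{rect} it does so for $a<1/n$, and it does not for $a>2/n$.

\end{document}
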